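\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\diam}{diam}
\newcommand{\LL}{{\mathrm{LL}}}
\newcommand{\eps}{\varepsilon}
\newcommand\cC{{\mathcal C}}
\newcommand\cP{{\mathcal P}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of polynomial memory loss]{A short proof of polynomial memory loss
for nonstationary intermittent dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Korepanov and Lepp\"anen on memory loss for
sequences of nonuniformly expanding maps whose return time tails depend on time.
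Their iterated coupling and their tail estimate for a random sum are replaced by one
explicit scalar recursion and two inductions. As an application, we show that a sequence
of Liverani--Saussol--Vaienti maps loses memory at the rate of any subsequence of
positive lower density, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which a time-dependent dynamical system forgets its
initial distribution. The system is a sequence of maps $T_n : X \to X$, and a point $x$
is carried in $n$ steps to $T_{1,n}(x) = T_n \circ \cdots \circ T_1(x)$. There is usually
no invariant measure to converge to. Following Ott, Stenlund and Young~\cite{OSY09}, one
compares instead two regular initial distributions $\mu$ and $\mu'$, and asks how fast
the total variation $|(T_{1,n})_*(\mu - \mu')|$ decays.

For intermittent maps, whose orbits linger near a neutral fixed point, the decay is
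polynomial. The stationary theory is due to Liverani, Saussol and Vaienti~\cite{LSV99},
Young~\cite{Y99} and Gou\"ezel~\cite{G04}, among others. Sequential and random
compositions are treated in~\cite{AHNTV15,BBR19,DHL25}. Korepanov and Lepp\"anen obtained
sharp rates in an abstract nonstationary setting, first for return time tails bounded
uniformly in time~\cite{KL21}, and then for time-dependent bounds~\cite{KL24}. The latter
result, \cite[Theorem~2.6]{KL24}, writes a regular measure as
$\mu = \sum_n \alpha_n \mu_n$, where $\mu_n$ is mapped in $n$ steps to a reference measure
on a set $Y$, and estimates the tails of the weights $\alpha_n$. We reprove it in full as
Theorem~\ref{thm:main}.

The proof in~\cite{KL24}, the only one we know of, develops the coupling of Korepanov,
Kosloff and Melbourne~\cite{KKM19}, which is also the basis of~\cite{KL21} and of the
recent work~\cite{LT26}. The measure is cut into pieces according to return time. The
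pieces are rearranged so that their masses do not depend on $\mu$, a fraction of each is
coupled after a waiting period, and the procedure is repeated on every leftover. The
weights come out as the law of a sum of a geometric number of dependent random variables,
whose tail must then be estimated.

Our argument keeps a single leftover measure, of mass $A_n$ at time $n$, and subtracts a
multiple of the reference measure from it at every step. The point is that no waiting is
needed. Mixing tells us how much of the leftover at time $s$ would lie in $Y$ at time $n$
if it were left alone, and the subtractions made in between can reduce this amount by at
most their total mass. This gives a sufficient condition for positivity that involves only
the numbers $A_j$ and the tail bounds. We use the condition to define $A_n$,
see~\eqref{eq:rec}, and the polynomial rate follows by induction on $n$. There is no
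rearrangement, no tree of measures and no auxiliary random variable. The weights and the
smallness condition in the theorem become explicit.

Several ingredients are not new, although we prove them all. Splitting off a multiple of a
reference measure goes back to Doeblin and to~\cite{AN78,N78}; for expanding maps
see~\cite{Y99,Z04}. The regularity statement in Lemma~\ref{lem:step} is a version
of~\cite[Propositions~3.1, 3.2 and~4.1]{KKM19} and~\cite[Proposition~2.5]{KL24}. Sorting
mass by its last visit to $Y$, pulling a decomposition back by a Radon--Nikodym
derivative, and comparing time $n$ with time $bn$ for $b$ close to $1$ all appear
in~\cite[Section~4]{KL24}. Our contribution is the recursion~\eqref{eq:rec} and its use in
Proposition~\ref{prop:pos} and Lemma~\ref{lem:ind}.

We illustrate the recursion on the maps of~\cite{LSV99}, given on $X = (0,1]$ by
\begin{equation}\label{eq:lsv}
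  T(x) = \begin{cases}
    x(1 + 2^\gamma x^\gamma), & x \le 1/2, \\
    2x - 1, & x > 1/2,
  \end{cases}
  \qquad \gamma \in (0,1).
\end{equation}
Write $\cC_*(\gamma)$ for the set of continuous nonincreasing $f : (0,1] \to [0,\infty)$
such that $x^{\gamma+1} f(x)$ is nondecreasing and $x^\gamma f(x)$ is bounded.

\begin{thm}\label{thm:lsv}
Let $T_1, T_2, \ldots$ be maps~\eqref{eq:lsv} with parameters
$\gamma_n \le \gamma_* < 1$, and let $\gamma \in (0,1)$ satisfy
\begin{equation}\label{eq:density}
  \liminf_{n \to \infty} \frac{\#\{1 \le i \le n : \gamma_i \le \gamma\}}{n} > 0 .
\end{equation}
If the probability measures $\mu, \mu'$ have H\"older densities and the probability
measure $\nu$ has density in $\cC_*(\gamma)$, then
\begin{enumerate}[label=(\alph*)]
  \item $|(T_{1,n})_*(\mu - \nu)| = O(n^{1 - 1/\gamma})$,
  \item $|(T_{1,n})_*(\mu - \mu')| = O(n^{-1/\gamma})$.
\end{enumerate}
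\end{thm}

\begin{rmk}
In~\cite[Theorem~1.1]{KL24} the upper density of $\{i : \gamma_i \le \gamma\}$ is required
to be close to its lower density, and \cite[Remark~1.4]{KL24} asks whether this is
necessary. By Theorem~\ref{thm:lsv}, it is not.
\end{rmk}

\subsection*{Structure of the paper}
Section~\ref{sec:results} gives the setting, the recursion and the main theorem.
Section~\ref{sec:app} derives Theorem~\ref{thm:lsv}. The main theorem is proved in
Section~\ref{sec:proof}, which relies only on Section~\ref{sec:results} and can be read
directly after it.

\section{Abstract setup and results}\label{sec:results}

\subsection{Nonstationary nonuniformly expanding dynamical systems}\label{sec:setup}

We work in the setting of~\cite{KL24}. The phase space $(X,d)$ is a bounded metric space.
Sets and maps are Borel, and measures are finite. For every $k \ge 1$ we are given a map
$T_k : X \to X$, a set $Y_k \subset X$ and a probability measure $m_k$ carried by $Y_k$.
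Put $T_{k,\ell} = T_\ell \circ \cdots \circ T_k$, an empty composition being the identity.
The return times and their tails are
\[
  \tau_k(x) = \inf\{ n \ge 1 : T_{k,k+n-1}(x) \in Y_{k+n} \},
  \qquad h^k(n) = m_k(\tau_k \ge n).
\]
For a measure $\rho$ on $Y_k$, we write $|\rho|_{\LL,k} \le c$ if $\rho$ has a density
$f \ge 0$ with respect to $m_k$ such that
\begin{equation}\label{eq:LL}
  f(y) \le e^{c\, d(y,y')} f(y') \qquad \text{for all } y, y' \in Y_k .
\end{equation}
Thus either $f \equiv 0$ or $\log f$ is $c$-Lipschitz. Since~\eqref{eq:LL} is linear in
$f$, it is preserved by finite and countable sums.

We assume that for each $k$ there is an at most countable partition $\cP_k$ of $X$, with
$Y_k$ a union of its elements, such that the following hold with constants $\lambda > 1$,
$K > 0$, $\delta_0 \in (0,1]$ and an integer $n_0 \ge 0$, all independent of $k$.
\begin{itemize}[leftmargin=4em]
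  \item[(NU:2)] On each $a \in \cP_k$ the function $\tau_k$ takes a single finite value
    $\tau_k(a)$.
  \item[(NU:3)] For $a \in \cP_k$ with $a \subset Y_k$ and $\ell = \tau_k(a)$, the map
    $F_a = T_{k,k+\ell-1}|_a$ is a bijection onto $Y_{k+\ell}$ that expands distances by a
    factor of at least $\lambda$, and $|(F_a)_*(m_k|_a)|_{\LL,k+\ell} \le K$.
  \item[(NU:5)] $((T_{k,k+n-1})_* m_k)(Y_{k+n}) \ge \delta_0$ whenever $n \ge n_0$.
\end{itemize}
The labels are those of~\cite{KL24}. Its assumptions (NU:1) and (NU:4) will not be needed.

\subsection{Memory loss}

As in~\cite{KL24}, fix $0 < K_1 < K_2$ such that for all $k$, $a$, $\ell$ as in (NU:3) and
all measures $\rho$ on $Y_k$,
\begin{equation}\label{eq:K}
  |\rho|_{\LL,k} \le K_2 \quad \Longrightarrow \quad
  |(F_a)_*(\rho|_a)|_{\LL,k+\ell} \le K_1 .
\end{equation}
Any $K_2 > K/(1-\lambda^{-1})$ and $K_1 = K + K_2/\lambda$ will do. Indeed, if $\rho$ has
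density $f$, then the density of $(F_a)_*(\rho|_a)$ is $f \circ F_a^{-1}$ times that of
$(F_a)_*(m_k|_a)$.

\begin{defn}
A nonnegative measure $\mu$ on $X$ is \emph{regular at time $k$} if
\[
  \bigl| (T_{k,k+\ell-1})_* (\mu|_{\{\tau_k = \ell\}}) \bigr|_{\LL,k+\ell} \le K_1
  \qquad \text{for all } \ell \ge 1 .
\]
It has \emph{tail bound} $r$ at time $k$ if $\mu(\tau_k \ge n) \le r(n)$ for all $n \ge 1$.
\end{defn}

Sums of regular measures are regular. Set
\[
  D = e^{K_2 \diam X}, \qquad
  \theta = \frac{1 - K_1/K_2}{D}, \qquad
  \delta = \frac{\theta \delta_0}{D},
\]
so that $D \ge 1$ and $\theta, \delta \in (0,1)$. Given $k$ and $r$, define $A_0 = 1$ and,
for $n \ge 1$,
\begin{equation}\label{eq:rec}
\begin{gathered}
  A_n = \min \Bigl\{ A_{n-1}, \;
    \min_{0 \le s < n - n_0} \bigl[ (1-\delta) A_s + E_{s,n} \bigr] \Bigr\}, \\
  \text{where} \quad
  E_{s,n} = r(n - n_0) + \sum_{j=1}^{s} A_j \, h^{k+j}(n - n_0 - j)
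\end{gathered}
\end{equation}
and an empty minimum is $+\infty$. The sequence $A_n$ is nonincreasing and lies in $[0,1]$.

\begin{thm}[{\cite[Theorem~2.6]{KL24}, with explicit weights}]\label{thm:main}
Let $\mu$ be a probability measure that is regular with tail bound $r$ at time $k$, where
$r(n) \to 0$. Put $\alpha_n = A_{n-1} - A_n \ge 0$. These weights depend only on $K_1$,
$K_2$, $\diam X$, $n_0$, $\delta_0$, $r$ and $(h^j)_{j \ge k}$.
\begin{enumerate}[label=(\alph*)]
  \item We have $\sum_{n \ge 1} \alpha_n = 1$, and there are probability measures $\mu_n$
    with
    \[
      \mu = \sum_{n \ge 1} \alpha_n \mu_n
      \qquad \text{and} \qquad (T_{k,k+n-1})_* \mu_n = m_{k+n} .
    \]
  \item Let $0 < \beta' \le \beta$, $\beta > 1$, $C_\beta, C_\beta' \ge 1$, and let
    $\Theta \in (0,1)$ be small enough that
    \begin{equation}\label{eq:Theta}
      (1-\delta)(1+\Theta)^{\beta'} < 1 .
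    \end{equation}
    Assume that, with some $\Theta_j \in [0,\Theta]$, for all $j \ge k$ and $n \ge 1$,
    \begin{equation}\label{eq:tails}
      h^j(n) \le C_\beta (1 \vee (n - \Theta_j j))^{-\beta}, \qquad
      r(n) \le C_\beta' (1 \vee (n - \Theta_k k))^{-\beta'} .
    \end{equation}
    Then, with $\Theta_k^* = \sup_{j \ge k} \Theta_j$,
    \[
      \sum_{j \ge n} \alpha_j \le C C_\beta' (\Theta_k^* k + 1)^{\beta'} n^{-\beta'}
      \qquad \text{for all } n \ge 1,
    \]
    where $C$ depends only on $n_0$, $\delta$, $\Theta$, $C_\beta$, $\beta$ and $\beta'$.
\end{enumerate}
\end{thm}

\begin{rmk}
The statement uses two conventions from~\cite[Section~4]{KL24}: terms with $\alpha_n = 0$
are disregarded, and $r(n) \to 0$. The latter is automatic under~\eqref{eq:tails}, and
cannot simply be dropped in~(a). For the map~\eqref{eq:lsv} and any $N$, normalized
Lebesgue measure on $\{\tau_1 = N\}$ is regular with tail bound $r \equiv 1$, and it
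forces $\alpha_n = 0$ for $n < N$.
\end{rmk}

\begin{rmk}\label{rmk:loss}
If $\mu$ and $\mu'$ satisfy the hypotheses with the same $r$, then the first $n$ terms of
their decompositions have the same images after $n$ steps. Hence
\[
  |(T_{k,k+n-1})_*(\mu - \mu')| \le 2 \sum_{j > n} \alpha_j = 2 A_n .
\]
\end{rmk}

\section{Application: Liverani--Saussol--Vaienti maps}\label{sec:app}

Let $T_n$ be as in Theorem~\ref{thm:lsv}. Enlarging $\gamma_*$, we may assume that
$\gamma \le \gamma_*$, so that $\cC_*(\gamma) \subset \cC_*(\gamma_*)$. Let
$Y_k = (1/2,1]$ with normalized Lebesgue measure $m_k$, and let $d(x,y) = |x-y|^\eta$,
where $\eta \in (0,1]$ is a H\"older exponent for the densities of $\mu$ and $\mu'$.

We use two facts from~\cite[Sections~3.1 and~3.4]{KL21}. First, the assumptions of
Section~\ref{sec:setup} hold. Second, a probability measure whose density lies in
$\cC_*(\gamma_*)$, or is $\eta$-H\"older and bounded away from zero, is regular at time
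$1$ once $K_1$ is large enough. We also use the standard bound
$g^n(1) \le C (n+1)^{-1/\gamma}$ for the inverse $g$ of the left branch
of~\eqref{eq:lsv}, see~\cite{LSV99}.

\begin{proof}[Proof of Theorem~\ref{thm:lsv}]
Averaging each of $\mu$, $\mu'$, $\nu$ with Lebesgue measure only halves their
differences, so we may assume that all three are regular at time $1$. Let
$\beta = 1/\gamma$. Take $\beta' = \beta - 1$ for~(a) and $\beta' = \beta$ for~(b).

Let $g_i$ be the inverse of the left branch of $T_i$. Then
\[
  \{\tau_k \ge \ell\} = T_k^{-1}(0,z]
  \subset (0,z] \cup \bigl(\tfrac12, \tfrac{1+z}{2}\bigr],
  \qquad z = g_{k+1} \circ \cdots \circ g_{k+\ell-1}(1) = h^k(\ell).
\]
Each $g_i$ is increasing with $g_i(x) \le x$, and $g_i \le g$ if $\gamma_i \le \gamma$.
This gives the first of the bounds
\begin{equation}\label{eq:lsvtails}
  h^k(\ell) \le C \bigl(1 + \#\{k < i < k+\ell : \gamma_i \le \gamma\}\bigr)^{-\beta},
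  \qquad h^k(\ell) \le C \ell^{-1/\gamma_*},
\end{equation}
and the second is the same bound with $\gamma_*$ in place of $\gamma$.
By~\eqref{eq:density}, $h^1(\ell) = O(\ell^{-\beta})$. The set $T_1^{-1}(0,z]$ has measure
$O(z)$ for $\mu$ and $\mu'$, and $O(z^{1-\gamma})$ for $\nu$. So the two measures being
compared have a common tail bound $r(\ell) = O(\ell^{-\beta'})$.

Consider~\eqref{eq:rec} with $k = 1$. Choose $b, q \in (0,1)$ with
$(1-\delta) b^{-\beta'} < q$, and $c > 0$ such that the lower limit in~\eqref{eq:density}
exceeds $3c$. For large $n$, take $s = \lceil bn \rceil$ and write
$M_n = \max_{1 \le j < n} (j/n)^{\beta'} A_j$, so that $A_s \le b^{-\beta'} M_n$. We split
the sum in $E_{s,n}$ at $j = cn$.

If $j \le cn$, then at least $cn$ indices $i$ with $j + 1 < i \le n - n_0$ have
$\gamma_i \le \gamma$. Hence $h^{1+j}(n - n_0 - j) \le B n^{-\beta}$ for a constant $B$.
If $cn < j \le s$, then $A_j \le c^{-\beta'} M_n$, and by the second bound
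in~\eqref{eq:lsvtails} these terms add up to $O(n^{1 - 1/\gamma_*}) M_n = o(1) M_n$.
So there is a constant $B'$ such that for all large $n$,
\[
  A_n \le q M_n + B' n^{-\beta'} + B n^{-\beta} \sum_{j=1}^{n-1} A_j .
\]
Lemma~\ref{lem:ind} below, with $L$ large, gives $A_n = O(n^{-\beta'})$, and
Remark~\ref{rmk:loss} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We count time from $k$. In this section $T_n$, $Y_n$, $m_n$, $\tau_n$, $|\cdot|_{\LL,n}$
and ``regular at time $n$'' refer to the original index $k+n$. The functions $h^j$ and the
numbers $\Theta_j$ keep their original indices, so $m_n(\tau_n \ge \ell) = h^{k+n}(\ell)$.
Let $P_{j,n} = (T_{j,n-1})_*$ be the pushforward from time $j$ to time $n$.

Integrating~\eqref{eq:LL} in either variable shows that
\begin{equation}\label{eq:D}
  |\rho|_{\LL,n} \le K_2 \quad \Longrightarrow \quad
  D^{-1} \rho(Y_n)\, m_n \le \rho \le D \rho(Y_n)\, m_n .
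\end{equation}

\begin{lem}\label{lem:step}
Let $\nu$ be regular at time $n-1$, and let $0 \le t \le \theta\, (P_{n-1,n}\nu)(Y_n)$.
Then $\nu' = P_{n-1,n}\nu - t m_n$ is nonnegative and regular at time $n$, and
\begin{equation}\label{eq:step}
  \nu'(\tau_n \ge \ell) \le \nu(\tau_{n-1} \ge \ell + 1) + D \nu'(X)\, h^{k+n}(\ell)
  \qquad \text{for all } \ell \ge 1 .
\end{equation}
\end{lem}

\begin{proof}
The restrictions of $\nu'$ to $Y_n$ and to $X \setminus Y_n$ are
\[
  \rho = P_{n-1,n}(\nu|_{\{\tau_{n-1} = 1\}}) - t m_n
  \qquad \text{and} \qquad
  \sigma = P_{n-1,n}(\nu|_{\{\tau_{n-1} > 1\}}) .
\]
On $\{\tau_{n-1} > 1\}$ we have $\tau_n \circ T_{n-1} = \tau_{n-1} - 1$, so
$\sigma|_{\{\tau_n = \ell\}} = P_{n-1,n}(\nu|_{\{\tau_{n-1} = \ell+1\}})$. Hence $\sigma$
is regular at time $n$, and $\sigma(\tau_n \ge \ell) = \nu(\tau_{n-1} \ge \ell+1)$.

Since $\nu$ is regular, either $\rho = 0$, or $\rho$ has density $f - t$ where $\log f$ is
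$K_1$-Lipschitz. In the latter case $t \le (1 - K_1/K_2) \inf f$ by~\eqref{eq:D}. So
$f - t > 0$, and the function $u \mapsto \log(e^u - t)$ has derivative
$(1 - t e^{-u})^{-1} \le K_2/K_1$ where $e^u \ge \inf f$. In both cases
$|\rho|_{\LL,n} \le K_2$. Summing~\eqref{eq:K} over the partition elements with a given
return time, we see that $\rho$ is regular. Finally, $\rho \le D \nu'(X) m_n$
by~\eqref{eq:D}. The claims follow for $\nu' = \rho + \sigma$.
\end{proof}

Define the leftover measures by
\begin{equation}\label{eq:nu}
  \nu_0 = \mu, \qquad \nu_n = P_{n-1,n} \nu_{n-1} - \alpha_n m_n .
\end{equation}
A priori these are signed measures, with $\nu_n(X) = A_n$.

\begin{prop}\label{prop:pos}
Every $\nu_n$ is nonnegative.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:step}, it is enough to prove that for all $n \ge 1$,
\begin{equation}\label{eq:goal}
  \alpha_n \le \theta\, (P_{n-1,n} \nu_{n-1})(Y_n).
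\end{equation}
Suppose that this holds for all indices below $n$. Then Lemma~\ref{lem:step} applies to
the first $n-1$ steps of~\eqref{eq:nu}, so each $\nu_j$ with $j < n$ is nonnegative and
regular at time $j$. If $\alpha_n = 0$, we are done. Otherwise
$A_n = (1-\delta) A_s + E_{s,n}$ for some $s \ge 0$ with $\ell := n - n_0 - s \ge 1$.
Applying~\eqref{eq:step} $s$ times,
\[
  \nu_s(\tau_s \ge \ell)
  \le \mu(\tau_0 \ge n - n_0) + D \sum_{j=1}^s A_j\, h^{k+j}(n - n_0 - j)
  \le D E_{s,n} .
\]
The rest of $\nu_s$ returns early enough to mix. For $1 \le i < \ell$, regularity
and~\eqref{eq:D} give
$P_{s,s+i}(\nu_s|_{\{\tau_s = i\}}) \ge D^{-1} \nu_s(\tau_s = i)\, m_{s+i}$, and (NU:5)
gives $(P_{s+i,n} m_{s+i})(Y_n) \ge \delta_0$. Sum over $i$ and use
$\delta = \theta \delta_0 / D$ and $\delta D \le 1$:
\[
  \theta\, (P_{s,n} \nu_s)(Y_n)
  \ge \delta\, \nu_s(\tau_s < \ell)
  \ge \delta A_s - E_{s,n}
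  = A_s - A_n
  = \sum_{j=s+1}^{n} \alpha_j .
\]
By~\eqref{eq:nu},
$P_{n-1,n} \nu_{n-1} = P_{s,n} \nu_s - \sum_{j=s+1}^{n-1} \alpha_j P_{j,n} m_j$, and each
$P_{j,n} m_j$ is a probability measure. Therefore
\[
  \theta\, (P_{n-1,n} \nu_{n-1})(Y_n)
  \ge \sum_{j=s+1}^{n} \alpha_j - \theta \sum_{j=s+1}^{n-1} \alpha_j
  \ge \alpha_n ,
\]
which is~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $A_\infty = \lim A_n$. Return times are finite, so $h^j(\ell) \to 0$ as
$\ell \to \infty$, and $E_{s,n} \to 0$ as $n \to \infty$ for fixed $s$.
By~\eqref{eq:rec}, $A_\infty \le (1-\delta) A_s$ for every $s$. Letting $s \to \infty$
gives $A_\infty = 0$, that is, $\sum_n \alpha_n = 1$.

We now pull~\eqref{eq:nu} back to time $0$, starting from $\tilde\nu_0 = \mu$. Suppose
that $\tilde\nu_{n-1} \ge 0$ satisfies $P_{0,n-1} \tilde\nu_{n-1} = \nu_{n-1}$. Then
$P_{0,n} \tilde\nu_{n-1} = \alpha_n m_n + \nu_n$. Since $\nu_n \ge 0$, the measure
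$\alpha_n m_n$ has a density $\varphi_n : X \to [0,1]$ with respect to
$P_{0,n} \tilde\nu_{n-1}$. Set
\[
  \alpha_n \mu_n = (\varphi_n \circ T_{0,n-1})\, \tilde\nu_{n-1},
  \qquad
  \tilde\nu_n = (1 - \varphi_n \circ T_{0,n-1})\, \tilde\nu_{n-1} .
\]
These measures are nonnegative, and $P_{0,n}$ maps them to $\alpha_n m_n$ and $\nu_n$
respectively. The difference $\mu - \sum_{j \le n} \alpha_j \mu_j = \tilde\nu_n$ has mass
$A_n \to 0$, as required.
\end{proof}

Part~(b) is a statement about the recursion~\eqref{eq:rec} alone.

\begin{lem}\label{lem:ind}
Let $0 < \beta' \le \beta$, $\beta > 1$, $q \in (0,1)$ and $B, B' \ge 0$. Let $L \ge 1$
satisfy
\begin{equation}\label{eq:L}
  q + B' L^{-\beta'} + \frac{B\beta}{\beta - 1} L^{1-\beta} \le 1 .
\end{equation}
If numbers $A_n \in [0,1]$ satisfy
\begin{equation}\label{eq:ineq}
  A_n \le q \max_{1 \le j < n} (j/n)^{\beta'} A_j
    + B' n^{-\beta'} + B n^{-\beta} \sum_{j=1}^{n-1} A_j
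  \qquad \text{for all } n > L,
\end{equation}
then $A_n \le (L/n)^{\beta'}$ for all $n \ge 1$.
\end{lem}

\begin{proof}
The bound is trivial for $n \le L$. Let $n > L$, and assume it for all $1 \le j < n$. For
these $j$, using $A_j \le 1$ and then $\beta' \le \beta$,
\[
  A_j \le \Bigl( \frac{L}{j \vee L} \Bigr)^{\beta'}
  \le \Bigl( \frac{L}{n} \Bigr)^{\beta'} \Bigl( \frac{n}{j \vee L} \Bigr)^{\beta} .
\]
Moreover,
\[
  \sum_{j \ge 1} (j \vee L)^{-\beta}
  \le \int_0^\infty (x \vee L)^{-\beta} \, dx
  = \frac{\beta}{\beta-1} L^{1-\beta} .
\]
So the three terms on the right of~\eqref{eq:ineq} are at most $(L/n)^{\beta'}$ times the
respective terms on the left of~\eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By~\eqref{eq:Theta} we can fix $b$ with $(1-\delta)^{1/\beta'} < b < (1+\Theta)^{-1}$. Put
\[
  q = (1-\delta) b^{-\beta'} < 1, \qquad \eps = \tfrac12 \bigl(1 - (1+\Theta) b\bigr) > 0 .
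\]
Let $n \ge N := (\Theta_k^* k + n_0 + 2)/\eps$ and $s = \lceil bn \rceil$. For
$0 \le j \le s$,
\[
  n - n_0 - j - \Theta_{k+j}\,(k+j)
  \ge n - n_0 - \Theta_k^* k - (1+\Theta)(bn + 1)
  \ge \eps n .
\]
In particular $1 \le s < n - n_0$, and~\eqref{eq:rec} and~\eqref{eq:tails} give
\[
  A_n \le (1-\delta) A_s + C_\beta' (\eps n)^{-\beta'}
    + C_\beta (\eps n)^{-\beta} \sum_{j=1}^s A_j .
\]
Since $1 - \delta \le q (s/n)^{\beta'}$, the inequality in~\eqref{eq:ineq} holds for all
$n \ge N$, with $B' = C_\beta' \eps^{-\beta'}$ and $B = C_\beta \eps^{-\beta}$. Choose
$L_0 \ge (n_0+2)/\eps$ so large that
\[
  q + (\eps L_0)^{-\beta'} + \frac{B\beta}{\beta-1} L_0^{1-\beta} \le 1 .
\]
This choice depends only on $n_0$, $\delta$, $\Theta$, $C_\beta$, $\beta$ and $\beta'$.
The number $L = L_0 (C_\beta')^{1/\beta'} (\Theta_k^* k + 1)$ satisfies $L \ge N$
and~\eqref{eq:L}, so $A_n \le (L/n)^{\beta'}$ by Lemma~\ref{lem:ind}. As $A_0 = 1$ and
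$n - 1 \ge n/2$ for $n \ge 2$, we conclude that for every $n \ge 1$,
\[
  \sum_{j \ge n} \alpha_j = A_{n-1} \le (2L/n)^{\beta'}
  = (2L_0)^{\beta'} C_\beta' (\Theta_k^* k + 1)^{\beta'} n^{-\beta'} . \qedhere
\]
\end{proof}

\end{document}
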